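\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}

\title[The generalized Brownian burglars: a short proof]{A short proof of the characterization of the generalized Brownian burglars}
\author{Claude}
\date{Autonomous unpublished manuscript}

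\begin{document}

\begin{abstract}
Dremaux showed that the generalized Brownian burglars are the only maximal families of paths satisfying four natural axioms. We give a short proof of this theorem, which includes the construction of the burglars for every real parameter. Along the way we obtain a direct proof that they describe a Brownian motion conditioned on the occupation field that it creates together with a loop-soup. The theories of Bass--Burdzy flows and Jacobi flows are replaced by a monotonicity argument and by It\^o's formula for a squared Bessel process.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a linear Brownian motion, stopped when its local time at a point $y$ exceeds a given value. Add to its local time profile the occupation field of an independent Brownian loop-soup of intensity $\nu\ge0$ in $\R\setminus\{y\}$. The sum $\lambda$ is a squared Bessel process, by the Ray--Knight theorems and their loop-soup version \cite{Lup}. What is the law of $B$ given $\lambda$?

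For $\nu=0$, questions of this kind were answered by Warren and Yor \cite{WY}, who named the answer the Brownian burglar, and by Aldous \cite{Ald}. Warren \cite{War} related the burglar to the Bass--Burdzy flow \cite{BB,HW}. Lupu, Sabot and Tarr\`es \cite{LST} treated $\nu=1/2$ by discrete approximation, and A\"id\'ekon, Hu and Shi \cite{AHS} treated all positive intensities by means of Jacobi flows; see also \cite{Wan}.

Dremaux \cite{Dre} has gathered these processes into one family, indexed by $\nu\in\R$. A path $X$ with local time $L$ consumes the profile $\lambda$ and leaves $\lambda_t=\lambda-L_t$. It is encoded by its \emph{driver}
\[
D_t=\int_y^{X_t}\frac{\dd r}{\lambda_t(r)} .
\]
The burglar of parameter $\nu$ is the path whose driver is a time-changed Brownian motion with drift $1-\nu$ away from $0$, reflected at $\pm\infty$ if it gets there. The main theorem of \cite{Dre} (Theorem 3.10 there, Theorem \ref{thm:char} here) is an analogue of Schramm's characterization of SLE: \emph{a time-maximal family of laws that is stretching covariant, symmetric, Markov and side-local is a family of burglars}. A second theorem (Theorem 4.1 there, Theorem \ref{thm:dis} here) says that the burglars answer the question above.

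In \cite{Dre}, the passage from a driver back to a path rests on a differentiability estimate for a flow (Lemma 2.3 there), whose hypotheses come from \cite{BB,HW}. The second theorem is then deduced from the first, using the stretching covariance proved in \cite{AHS}, rewiring arguments, and a separate identification of the parameter. We prove both theorems without any of this, by three observations.

\begin{itemize}
\item The flow equation is monotone, so its solutions are unique backwards in time. This shows deterministically that the driver determines the path.
\item To recognize a burglar driver, it is enough to check one martingale property on bounded intervals.
\item For $B$ given $\lambda$, this property reduces to the fact that the inverse of a squared Bessel process $Z$ of dimension $2\nu+2$ has drift $2(1-\nu)/Z^2$. This proves the second theorem. It also constructs the burglars, whose path regularity is then inherited from Brownian motion.
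\end{itemize}

The formalism and the statements are those of \cite{Dre}. So is the use of a L\'evy process in the characterization, which appears earlier in \cite{AHS}. The closest precedent for our third observation is \cite{War}. Warren enlarges the filtration by $\lambda$, tests against Laplace functionals, and absorbs these by a Sturm--Liouville change of scale, and we borrow that strategy. He treats $\nu=0$ with a boundary target, until the profile is first exhausted, by computing with Bessel bridge densities. We replace that computation by an intertwining of generators, in the spirit of \cite{RP}, which covers all $\nu\ge0$, all targets and all times. The link between negative parameters and perturbed reflecting Brownian motion is taken from \cite{Lup} and \cite[Section 4.2]{Dre}.

Section \ref{sec:form} recalls the formalism and proves the first two observations. Section \ref{sec:char} proves the characterization. Section \ref{sec:dis}, which does not use Section \ref{sec:char}, proves the disintegration and the existence of the burglars.

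\section{Formalism and definition of the burglars}\label{sec:form}

\subsection{Capacities and admissible paths}
A \emph{capacity} is a continuous function $\lambda>0$ on an open interval $I$. It is \emph{admissible} if $\int\dd r/\lambda(r)$ diverges at both ends of $I$. A \emph{stretching} from $\lambda$ to $\rho$ is an increasing diffeomorphism $g$ between their intervals such that $g'=\rho(g)/\lambda$. We extend it to the closures in $\overline\R=[-\infty,\infty]$. Every admissible capacity can be stretched to the capacity $1$ on $\R$, uniquely up to translation.

Paths are considered up to time-change, and local times are occupation densities with respect to $\dd[X]$. Quadratic variation is understood pathwise, for instance as the limit of the normalized truncated variation, which agrees with the bracket for continuous semimartingales \cite{LM}.

Fix an admissible $\lambda$ and a \emph{target} $y\in\overline I$. Let $(X_t)_{0\le t<T}$ be a continuous path in $\overline I$ with continuous, strictly increasing quadratic variation and with bicontinuous local time $L\le\lambda$. Put $\lambda_t=\lambda-L_t$. Let $I_t$ be the component of $\{\lambda_t>0\}$ that contains $y$, or that has $y$ as an endpoint if $y\in\partial I$. The path is \emph{admissible for $(\lambda,y)$} if, for every $t<T$, the capacity $\lambda_t$ is admissible on $I_t$ and $X_t\in\overline{I_t}$. A path ends if it reaches a target in $\partial I$, as the burglar drivers of \cite{Dre} do.

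\subsection{Flows and drivers}
Let $X$ be admissible, let $g_0$ be a stretching from $\lambda$ to $1$, and put $z_0=g_0(y)$. When $\lambda=1$ we take $g_0$ to be the identity. The \emph{flow} and the \emph{driver} of $X$ are
\[
g_t(r)=g_0(r)+\int_y^r\Big(\frac1{\lambda_t}-\frac1\lambda\Big)\quad(r\in I_t),
\qquad D_t=g_t(X_t)\in\overline\R .
\]
Since $g_t'=1/\lambda_t$, the map $g_t$ is a stretching from $I_t$ \emph{onto} $\R$. The driver is continuous. This is clear where $X_t\in I_t$. If $X_t=\sup I_t$, then for each $r\in I_t$ we have $D_s>g_s(r)$ for $s$ near $t$, and $g_t(r)$ is arbitrarily large. The other end is symmetric.

Write $\1_{(a,b)}=-\1_{(b,a)}$ when $b<a$. By the occupation formula,
\begin{equation}\label{eq:flow}
g_t(r)=g_0(r)+\int_0^t\1_{(z_0,\,g_s(r))}(D_s)\,\dd A_s,
\qquad \dd A_s=\frac{\dd[X]_s}{\lambda_s(X_s)^2}.
\end{equation}
Where $D$ is finite, its small increments are therefore $(1+o(1))\Delta X/\lambda_t(X_t)+O(\Delta A)$, so that $\dd A=\dd[D]$. The following rules are read off from the definitions.

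\begin{itemize}
\item[(a)] Stretching the path and the capacity leaves the driver unchanged. Translating $g_0$ translates the driver, and reflecting the picture changes its sign.
\item[(b)] For $S<T$, the path $g_S(X_{S+\cdot})$ is admissible for $(1,z_0)$ and has driver $D_{S+\cdot}$. Conversely, let $X'$ be admissible for $(1,z_0)$ and start at $D_S$. Then $X|_{[0,S]}$ followed by $g_S^{-1}(X')$ is admissible, and its driver is the concatenation of the two drivers.
\item[(c)] Until $X$ meets the closed interval between two targets, its admissibility and its flow are the same for both, and $g_t=g_0$ on that interval.
\end{itemize}

\begin{lemma}\label{lem:uniq}
Given $\lambda$, $y$ and $g_0$, an admissible path is determined up to any time by its driver up to that time.
\end{lemma}

\begin{proof}
Let $g$ and $\tilde g$ be the flows of two paths with the same driver. Fix $t$ and $w\in\R$, and put $r=g_t^{-1}(w)$ and $\tilde r=\tilde g_t^{-1}(w)$. The integrand in \eqref{eq:flow} is a nondecreasing function of $g_s(r)$, so $|g_s(r)-\tilde g_s(\tilde r)|$ is nondecreasing in $s$. It vanishes at $s=t$, hence at $s=0$, and so $r=\tilde r$. Thus $g_t^{-1}=\tilde g_t^{-1}$, and both paths equal $g_t^{-1}(D_t)$ at time $t$.
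\end{proof}

By the Lusin--Souslin theorem this dependence is measurable, so a random admissible path and its driver generate the same filtration.

\subsection{The burglars}
For $\nu\in\R$ and $z_0\in\overline\R$, let
\[
\cL f(z)=\tfrac12f''(z)+(1-\nu)\sign(z-z_0)f'(z),
\]
and let $p$ be a scale function of $\cL$. For $z_0=0$ we take $p(z)=\int_0^ze^{-2(1-\nu)|u|}\dd u$. Let $W$ be a Brownian motion in the closure $J$ of $p(\R)$ in $\R$. It is reflected at the finite endpoints of $J$, except that it is stopped at $p(z_0)$ when $z_0$ is infinite.

\begin{definition}
The \emph{$\nu$-driver} with target $z_0$ is $p^{-1}(W)$. The \emph{burglar} of parameter $\nu$ in the capacity $\lambda$, from $x$ to $y$, is the path admissible for $(\lambda,y)$ whose driver is the $\nu$-driver started at $g_0(x)$ with target $g_0(y)$.
\end{definition}

These are Definitions 2.6 and 2.7 of \cite{Dre}, written in natural scale. By (a), the choice of $g_0$ is irrelevant. The burglar is unique by Lemma \ref{lem:uniq}, and it exists by the next statement, which is proved in Section \ref{sec:dis}.

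\begin{proposition}\label{prop:exist}
For all $\nu\in\R$, $z\in\R$ and $z_0\in\overline\R$, the $\nu$-driver started at $z$ is almost surely the driver of a path admissible for $(1,z_0)$.
\end{proposition}

By (b), the same then holds for $z=\pm\infty$ whenever this is a reflecting point.

\begin{lemma}\label{lem:rec}
Let $(D_t)_{t<T}$ be a continuous process in $\overline\R$, adapted to a filtration $(\G_t)$, which starts in $\R$ and avoids $z_0$ if $z_0$ is infinite. Assume:
\begin{itemize}
\item[(M)] for every $t$ and every compact interval $K\subset\R$, on $\{t<T,\ D_t\in K\}$, the process $p(D_{t+\cdot})$, frozen when $D$ leaves $K$ or ends, is a martingale.
\end{itemize}
Then, on an enlarged space and conditionally on $\G_0$, the path $D$ is an initial segment of a $\nu$-driver started at $D_0$.
\end{lemma}

\begin{proof}
By discretization, (M) also holds from stopping times. So $Y=p(D)$ is a local martingale while it is in the interior of $J$. Suppose that $J$ has a finite left endpoint, say $0$, and stop $Y$ at a level $N$ inside $J$. Then $Y\vee\varepsilon$ is a bounded submartingale: apply Jensen's inequality on each stretch where $Y$ runs from $\varepsilon$ to $\varepsilon/2$. (These stretches are finite in number, since each is completed with probability bounded away from $1$.) Letting $\varepsilon\to0$, we see that $Y$ is a submartingale. A finite right endpoint is treated symmetrically.

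Hence $Y=M+k^--k^+$, where $M$ is a continuous local martingale and the nondecreasing processes $k^\pm$ grow only when $Y$ is at the corresponding endpoint. By the Dubins--Schwarz theorem, $M=M_0+\beta_{[M]}$ for a Brownian motion $\beta$ independent of $\G_0$. By uniqueness in Skorokhod's reflection problem, $Y=W_{[M]}$, where $W$ is the reflection of $M_0+\beta$ in $J$. This holds until $Y$ reaches an infinite endpoint of $J$, which never happens because $W$ does not explode.
\end{proof}

\section{Characterization of the burglars}\label{sec:char}

\subsection{The axioms}
Consider laws $\Pb^\lambda_{x\to y}$ on paths that start at $x$ and are admissible for $(\lambda,y)$. Here $\lambda$ is any admissible capacity on an interval $I$, $x\in I$ and $y\in\overline I$.

\begin{definition}
The family $(\Pb^\lambda_{x\to y})$ is \emph{regular} if it has the following properties.
\begin{enumerate}
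\item \emph{Stretching covariance.} A stretching $g$ from $\lambda$ to $\rho$ maps $\Pb^\lambda_{x\to y}$ to $\Pb^\rho_{g(x)\to g(y)}$.
\item \emph{Symmetry.} The map $r\mapsto-r$ sends $\Pb^\lambda_{x\to y}$ to $\Pb^{\lambda(-\,\cdot)}_{-x\to-y}$.
\item \emph{Markov property.} Given the past at a stopping time $S<T$, the path $X_{S+\cdot}$ has law $\Pb^{\lambda_S}_{X_S\to y}$. (The family must include boundary starting points if such states are reached.)
\item \emph{Side-locality.} If $x<y<y'$, then $\Pb^\lambda_{x\to y}$ and $\Pb^\lambda_{x\to y'}$ agree until the path hits $y$.
\end{enumerate}
It is \emph{maximal in time} if, whenever it can be coupled with a regular family so that the two paths agree until one of them ends, its own path is never the shorter.
\end{definition}

\begin{proposition}\label{prop:reg}
For each $\nu\in\R$, the burglars of parameter $\nu$ form a regular family.
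\end{proposition}

\begin{proof}
By Lemma \ref{lem:uniq} it suffices to compare drivers. Properties (1) and (2) follow from (a). Property (3) follows from (b) and the strong Markov property of $W$. Property (4) follows from (c), because $\nu$-drivers with targets $z_0<z_0'$ have the same law while they are below $z_0$.
\end{proof}

\subsection{The characterization}

\begin{theorem}[{\cite[Theorem 3.10]{Dre}}]\label{thm:char}
Let $(\Pb^\lambda_{x\to y})$ be regular and maximal in time. Then there is $\nu\in\R$ such that every $\Pb^\lambda_{x\to y}$ is the law of the burglar of parameter $\nu$ in the capacity $\lambda$, from $x$ to $y$.
\end{theorem}

\begin{proof}
By covariance we may take $\lambda=1$ and $y=z_0\in\{-\infty,0,+\infty\}$. By (a), (b) and axioms (1)--(3), the drivers are strong Markov, and their laws are covariant under translations and reflection. We find $\nu$ for which they satisfy (M).

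Let $z_0=+\infty$. Parametrize $D$ by its quadratic variation until it ends or leaves $\R$. Translations fix the target, so this is a continuous L\'evy process, possibly killed. It is thus a standard Brownian motion with a constant drift, killed at an independent exponential time of some rate in $[0,\infty]$. Call the drift $\nu-1$, with $\nu$ arbitrary if the rate is infinite. Then (M) holds, and by symmetry it holds for $z_0=-\infty$ too.

Let $z_0=0$. By side-locality, symmetry and (c), a driver started at $z\ne0$ behaves until it hits $0$ like the driver with target $-\sign(z)\infty$. So $p(D)$ is a local martingale until then. Let $\theta$ be the time when $D$ leaves $[-a,a]$ or ends. Each time $|D|$ reaches $2\varepsilon$, it has a fixed positive chance of not returning to $\varepsilon$ before $\theta$. Hence $D$ either tends to $0$ at time $\theta$ or finishes as a Brownian motion with drift, and in both cases it has a limit $D_\theta$. Since $p$ is odd, symmetry gives $\E_0[p(D_\theta)]=0=p(0)$. Stopping at the first visit to $0$, we get $\E_z[p(D_\theta)]=p(z)$ for all $z\in[-a,a]$. By the Markov property, this is (M).

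By Lemma \ref{lem:rec}, $D$ is an initial segment of a $\nu$-driver. By Proposition \ref{prop:exist} and Lemma \ref{lem:uniq}, the path is then an initial segment of the burglar of parameter $\nu$. The burglars form a regular family, so by maximality the path is the whole burglar.
\end{proof}

\section{Disintegration and existence of the burglars}\label{sec:dis}

\subsection{Nonnegative parameters}
Let $\nu\ge0$ and $b\ge0$, and let $x,y\in\R$, with $x\ne y$ if $b=0$. Let $B$ be a Brownian motion started at $x$, with filtration $(\F_t)$ and local time $L$, stopped at $\tau=\inf\{t:L_t(y)>b\}$. Let $\Lambda$ be the occupation field of an independent loop-soup of intensity $\nu$ in $\R\setminus\{y\}$. On the two sides of $y$, it consists of independent squared Bessel (BESQ) processes of dimension $2\nu$ started from $0$ \cite{Lup}. Put $\lambda_t=\Lambda+L_\tau-L_t$, and let $I$ be the component of $\{\lambda_0>0\}$ that contains $x$.

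\begin{theorem}[{\cite[Theorem 4.1]{Dre}}]\label{thm:dis}
Given $\lambda_0$, the path $B$ is the burglar of parameter $\nu$ in the capacity $\lambda_0$ on $I$, from $x$ to $y$, parametrized by its quadratic variation.
\end{theorem}

We take $y=0$, and $x>0$ if $b=0$. We use two classical facts. Let $P_{x,\ell}$ be the law of a field $\lambda$ whose two halves are independent BESQ processes started from $\lambda(0)=\ell$, with dimension $2\nu+2$ between $0$ and $x$ and dimension $2\nu$ elsewhere. By the Markov property, the Ray--Knight theorems and additivity \cite[Chapter XI]{RY}, at every stopping time $t$,
\begin{equation}\label{eq:RK}
\text{given $\F_t$, the field $\lambda_t$ has law $P_{B_t,\ell_t}$, where $\ell_t=b-L_t(0)$.}
\end{equation}

Next, let $m\ge0$ be continuous with compact support. Let $\phi$ be the bounded continuous solution of $\phi''=2m\phi$ on $\R\setminus\{0\}$ with $\phi(0)=1$. It is bounded away from $0$, and we put $\sigma(r)=\int_0^r\phi^{-2}$. Let $Z$ be a BESQ process of dimension $2\nu+2$, run in both directions from $Z_0=1$. By \cite{PY} (see also \cite[Section XI.1]{RY}), there are constants $c$ and $\kappa$ such that
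\begin{equation}\label{eq:Lap}
E_{x,\ell}\big[e^{-\int m\lambda}\big]=c\,\phi(x)\,e^{-\kappa\ell},
\end{equation}
and, for $\ell>0$, under $P_{x,\ell}$ weighted by $e^{-\int m\lambda}$, the field between $0$ and $x$ can be written as
\begin{equation}\label{eq:tilt}
\lambda(r)=\ell\,\phi(r)^2\,Z_{\sigma(r)/\ell}.
\end{equation}
Indeed, on $\R_+$, write $\dd\lambda=2\sqrt\lambda\,\dd\beta+\delta(r)\dd r$ and $\psi=\phi'/\phi$. The weight is $\exp(\frac12\ell\psi(0+)+\frac12\int\delta\psi)$ times the terminal value of the exponential martingale of $\int\psi\sqrt\lambda\,\dd\beta$. Girsanov's theorem adds the drift $2\psi\lambda$, which the substitution \eqref{eq:tilt} removes.

The following lemma gives admissibility at all times simultaneously.

\begin{lemma}\label{lem:zero}
Let $(\lambda_t(r))_{t,r\ge0}$ be a continuous random field, nonincreasing in $t$, with $\int(\lambda_s-\lambda_t)\le t-s$ for $s<t$. Suppose that each $\lambda_t$ is a mixture of BESQ processes whose dimensions are step functions with values in a fixed interval $[0,d]$. Then almost surely, for every $s$, the function $1/\lambda_s$ is non-integrable on each side of each zero of $\lambda_s$.
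\end{lemma}

\begin{proof}
Let $h=2^{-n}$. While $\sqrt{\lambda_t}\ge\sqrt h$, this process is a Brownian motion with a drift of size $O(h^{-1/2})$. So for large $C$, its oscillation on a given interval of length $3h$ exceeds $\sqrt{Cnh}$ with probability at most $16^{-n}$. By Borel--Cantelli, for each $N$ and all large $n$, this happens for no $t\in h^2\Z\cap[0,N]$ and no interval $[kh,(k+3)h]\subset[0,N]$.

Now let $\lambda_s(e)=0$, and let $t$ be the first point of $h^2\Z$ after $s$. Then $\lambda_t(e)=0$, so $\lambda_t\le Cnh$ within distance $h$ of $e$. The integral of $\lambda_s$ over that neighbourhood is thus at most $(2Cn+1)h^2$. By Cauchy--Schwarz, the integral of $1/\lambda_s$ over the points at distance between $h/2$ and $h$ on a given side of $e$ is at least $1/(8Cn+4)$. The sum over $n$ diverges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dis}]
\emph{Step 1: $B$ is admissible.} By \eqref{eq:RK}, $\lambda_t>0$ strictly between $0$ and $B_t$ for all rational $t$. This extends to all $t$, because $\lambda_t\ge\lambda_q$ for $q>t$. Also $\lambda_t(0)>0$ for $t<\tau$ if $b>0$. Hence $B_t\in\overline{I_t}$. The integral of $1/\lambda_t$ diverges at a finite end of $I_t$ by Lemma \ref{lem:zero}. It diverges at an infinite end because $\E\lambda_0(r)=O(|r|)$, so that $\int_R^{2R}1/\lambda_0$ does not tend to $0$ as $|R|\to\infty$, by Fatou and Cauchy--Schwarz.

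\smallskip
\emph{Step 2: the driver satisfies \textup{(M)} in the filtration $\G_t=\F_t\vee\sigma(\lambda_0)$.} First let $b>0$ and $g_0(0)=0$, so that $D_t=\int_0^{B_t}1/\lambda_t$. Let $f'=\chi p'$, where $\chi$ is smooth, compactly supported and equal to $1$ on $K$. Put
\[
R_w=\int_0^w\frac{\dd u}{Z_u},\qquad v(w)=\E f(R_w).
\]
As $|w|$ increases, $1/Z_w$ has drift $2(1-\nu)/Z_w^2$. So It\^o's formula, applied to $f'(R_w)/Z_w$, gives
\begin{equation}\label{eq:key}
v'(w)=\E\Big[\frac{f'(R_w)}{Z_w}\Big],\qquad
\frac12v''(w)=\E\Big[\frac{\cL f(R_w)}{Z_w^2}\Big]\quad(w\ne0).
\end{equation}
There is no integrability problem. On each half-line, $\log Z_w=2\beta(|R_w|)+2\nu|R_w|$ for a Brownian motion $\beta$. So while $R_w$ is in a compact set, $1/Z_w$ is dominated by a single variable with moments of all orders. In particular $v'$ is Lipschitz.

Let $F=e^{-\int m\lambda_0}$, and let $\Q$ be the probability weighted by $F$. By \eqref{eq:RK} and \eqref{eq:Lap},
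\[
\E[F\mid\F_t]=c\,\phi(B_t)\exp\Big(-\kappa\ell_t-\int_0^tm(B_u)\dd u\Big)\qquad(t\le\tau).
\]
By Girsanov's theorem, $B$ has drift $\phi'/\phi$ under $\Q$, so $\sigma(B)$ is a $(\Q,\F_t)$-local martingale. Since $\ell_t$ varies only when $\sigma(B_t)=0$, the same is true of
\[
V_t=\frac{\sigma(B_t)}{\ell_t},\qquad\text{and}\qquad
\dd[V]_t=\frac{\dd t}{\ell_t^2\,\phi(B_t)^4}.
\]
Under $\Q$ and given $\F_t$, the field $\lambda_t$ has the form \eqref{eq:tilt} with $\ell=\ell_t$. Therefore $D_t=R_{V_t}$ and $\lambda_t(B_t)=\ell_t\,\phi(B_t)^2Z_{V_t}$, and \eqref{eq:key} gives
\[
\Q[f(D_t)\mid\F_t]=v(V_t),\qquad
\Q\Big[\frac{\cL f(D_t)}{\lambda_t(B_t)^2}\,\Big|\,\F_t\Big]\dd t=\frac12v''(V_t)\,\dd[V]_t .
\]
Stop all processes when $\ell_t$ reaches $\varepsilon>0$, and set $M_t=f(D_t)-\int_0^t\cL f(D_u)\,\dd[D]_u$. For $s<t$, It\^o's formula now yields
\[
\Q[M_t-M_s\mid\F_s]=\Q\Big[v(V_t)-v(V_s)-\frac12\int_s^tv''(V_u)\,\dd[V]_u\,\Big|\,\F_s\Big]=0 .
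\]
In other words, $\E[FH(M_t-M_s)]=0$ for every bounded $\F_s$-measurable $H$. The variables $F$ form a multiplicative class that generates $\sigma(\lambda_0)$, so $M$ is a $(\G_t)$-martingale. On $K$ we have $f'=p'$ and $\cL f=0$. Letting $\varepsilon\to0$ gives (M).

Now let $b=0$ and $g_0(x)=0$. Fix $a\in(0,x)$ and condition on $\lambda_0$ on $(-\infty,a]$. Apply \eqref{eq:RK} at the hitting time of $a$. It shows that $B$ up to that time and $\lambda_0$ on $[a,\infty)$ have the same joint law as in the problem with target $a$ and $b=\lambda_0(a)>0$. By (c), property (M) holds until $B$ hits $a$. Let $a\to0$.

\smallskip
\emph{Step 3: the driver is complete.} By Lemma \ref{lem:rec}, given $\lambda_0$, the path $D$ is an initial segment of a $\nu$-driver. Suppose that it is a proper one.

If $b=0$, then $D$ is bounded below. By (c), $B$ never reaches a point $r\in I$ with $g_0(r)<\inf D$. This contradicts the convergence of $B$ to its target.

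If $b>0$, then $\int\1_{(0,1)}(D)\,\dd[D]$ is finite, so the part of it after some time $t_0<\tau$ is less than $1/2$. Choose $r$ with $0<g_{t_0}(r)<1/2$. By \eqref{eq:flow}, $g_t(r)$ stays below $1$. However, $\lambda_t$ acquires a zero in $[0,r]$, at the latest at time $\tau$. As $t$ increases to the first such time, $g_t(r)=\int_0^r1/\lambda_t\to\infty$ by Lemma \ref{lem:zero}. This is again a contradiction.

Thus $B$ is admissible, and given $\lambda_0$ its driver is a $\nu$-driver. Lemma \ref{lem:uniq} concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist} for $\nu\ge0$]
The path $g_0(B)$ settles the case $(z,z_0)=(0,0)$ if we take $x=0$ and $b=1$, and the case $(z,z_0)=(0,-\infty)$ if we take $b=0$. The driver with target $0$ visits every real number. So (a) and (b) give all other cases.
\end{proof}

\subsection{Negative parameters}
Let $\nu<0$ and $\mu=1-\nu>1$. Let $B$ be a Brownian motion, now unstopped, with local time $\mathfrak l$ at $0$, and put
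\[
e_t=\mathfrak l_t/\mu,\qquad X_t=|B_t|+e_t .
\]
The semimartingale $X$ tends to $+\infty$ and has a bicontinuous local time $L$. If $B_0=0$, then $L_\infty$ is a BESQ process of dimension $2\mu$ started from $0$, by a theorem of Le Gall and Yor \cite[Th\'eor\`eme 2]{LGY}, restated in \cite{PW}.

\begin{proof}[Proof of Proposition \ref{prop:exist} for $\nu<0$]
Take $B_0=1$ and $\lambda_t=L_\infty-L_t$. The field $\lambda_t$ vanishes on $[0,e_t]$. Fix $t$ and condition on $\F_t$. The path $X_{t+\cdot}$ is Brownian until it hits $e_t$, and then starts afresh from that level. So this piece of path and the field $\lambda_t$ on $[e_t,\infty)$ are distributed as in Theorem \ref{thm:dis}, with intensity $\mu$, target $e_t$ and $b=0$. Since $2\mu>2$, the argument of Step 1 shows that $X$ is admissible for $(\lambda_0,+\infty)$, with $I_t=(e_t,\infty)$.

Let $D$ be its driver, and let $D'$ be the driver of the above piece for the target $e_t$, with initial stretching $g_t$. By Step 2, $D'$ is a local martingale plus $(1-\mu)[D']$, in the filtration enlarged by $\lambda_0$. In \eqref{eq:flow}, the integrands for these two targets are $-\1_{\{X_s>r\}}$ and $\1_{\{X_s<r\}}$. Hence $\dd D=\dd D'-\dd A$, and $D$ has drift $-\mu=\nu-1$ with respect to its quadratic variation. This gives (M), so $D$ is an initial segment of a $\nu$-driver with target $+\infty$. Since $X$ converges to its target, the first argument of Step 3 shows that $D$ is complete. By (a), this settles the case of infinite $z_0$.

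Finally, let $z=z_0=0$, and cut the $\nu$-driver at its alternate visits to $\{-2,2\}$ and $\{-1,1\}$. The cutting times do not accumulate. By Girsanov's theorem, the law of a piece inside $[-2,2]$ is absolutely continuous with respect to the law of the same piece of a $0$-driver. A piece running from $\pm2$ to $\pm1$ has the law of a piece of the $\nu$-driver with target $\mp\infty$. By the cases already treated and by (c), each piece is almost surely the driver of a path admissible for $(1,0)$. Rule (b) concatenates these paths, and also gives the other starting points.
\end{proof}

\end{document}
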